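\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label={\rm(\arabic*)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\ev}{\mathrm{ev}}

\title{Uniform vanishing of powers of the Euler class on sphere spaces\\ and BV-exactness of elliptic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

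\begin{document}
\maketitle

\begin{abstract}
Let \(k\) be odd and \(M\) a \(k\)-connected rationally elliptic space.
We prove that one explicit power of the Euler class of \(SO(k+1)\) annihilates the whole reduced equivariant cohomology of \(\Map(S^k,M)\).
For \(k=1\) this is a uniform version of Goodwillie's localization theorem, and it settles the elliptic case of a problem of Kuribayashi, Naito, Wakatsuki and Yamaguchi.
We answer another of their problems in the negative, by constructing a BV-exact closed manifold without positive weights.
We also determine exactly when Wakatsuki's conjecture on shriek maps holds over \(\Q\).
\end{abstract}

\section{Introduction}
This article is about cup products which vanish on the sphere space \(S^kM=\Map(S^k,M)\) when \(M\) has finite dimensional rational homotopy.

String topology, which began with Chas and Sullivan \cite{CS}, is a source of such relations.
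Menichi \cite{Men} found one on the free loop space \(LM=S^1M\) of a closed manifold, and Wakatsuki extended it by comparing two brane coproducts.
With rational coefficients his result reads as follows.

\begin{theorem}[\cite{Wak19}]\label{thm:wak}
Let \(M\) be a \(k\)-connected Poincar\'e duality space with orientation class \(\omega\).
Assume that \(k=1\), or that \(k\) is odd and \(M\) is rationally elliptic.
Then \(\chi(M)\,\ev_0^*\omega\cdot H^{>0}(S^kM)=0\).
\end{theorem}

Here the relevant Euler class is that of the target.
We study the Euler class of the source.
Let a compact connected Lie group \(G\) act on \(S^k\) through a homomorphism \(G\to SO(k+1)\), and let \(e\in H^{k+1}(BG)\) be the Euler class of this representation.
Then \(G\) acts on \(S^kM\), and we put
\[
\widetilde H^*_G(S^kM)=\operatorname{Coker}\bigl(H^*(BG)\to H^*_G(S^kM)\bigr).
\]
A constant map is a fixed point, so that \(H^*_G(S^kM)\cong H^*(BG)\oplus\widetilde H^*_G(S^kM)\).

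The basic case is \(k=1\) and \(G=S^1\), where we write \(u\) for \(e\).
By Goodwillie's theorem \cite{Goo}, every element of \(\widetilde H^*_{S^1}(LM)\) is killed by some power of \(u\), which may depend on the element.
Vigu\'e-Poirrier \cite{Vig} showed that the first power suffices if \(M\) is formal.
Kuribayashi, Naito, Wakatsuki and Yamaguchi \cite{KNWY} introduced the notion of an \emph{\(r\)-BV-exact} space and proved that it is equivalent to
\[
u^r\cdot\widetilde H^*_{S^1}(LM)=0 .
\]
A \(1\)-BV-exact space is called \emph{BV-exact}.
For a BV-exact manifold they reduce the string bracket to the loop product and the BV operator.
They also show that spaces with positive weights (Definition~\ref{def:weights}) are BV-exact, and that some elliptic space is not.
They ask whether every space is \(r\)-BV-exact for some finite \(r\) \cite[Problem P3]{KNWY}, and whether every BV-exact space has positive weights \cite[Problem P1]{KNWY}.

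Our main theorem gives one exponent which works in all degrees.
It needs neither formality nor Poincar\'e duality.

\begin{theorem}\label{thm:main}
Let \(k\) be a positive odd integer and \(M\) a \(k\)-connected space of finite type.
Assume one of the following.
\begin{enumerate}
\item\label{it:odd}
The number \(q=\dim\pi_{\rm odd}(M)\otimes\Q\) is finite.
In this case put \(p=\dim\pi_{\rm even}(M)\otimes\Q\le\infty\) and
\[
r=1+\min\Bigl\{q,\ \Bigl\lfloor\frac{p+q}{2}\Bigr\rfloor\Bigr\}.
\]
\item\label{it:fib}
There is a fibration \(F\to M\to Y\) of \(k\)-connected spaces of finite type, where \(F\) has positive weights and \(\pi_*(Y)\otimes\Q\) is concentrated in odd degrees and has finite dimension \(q\).
In this case put \(r=q+1\).
\end{enumerate}
Then we have
\[
e^r\cdot\widetilde H^*_G(S^kM)=0 .
\]
\end{theorem}

Assumption~\ref{it:odd} covers all rationally elliptic spaces, and more generally all the Gorenstein spaces with finite dimensional rational homotopy used in \cite{Wak18,Wak19}.
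Assumption~\ref{it:fib} covers many hyperbolic spaces.
For example, the total space of a fibration over \(S^{2n+1}\), \(n\geq1\), with \(1\)-connected formal fibre of finite type is \(2\)-BV-exact.
For free loop spaces of elliptic spaces we obtain the following.

\begin{corollary}\label{cor:elliptic}
Let \(M\) be a \(1\)-connected rationally elliptic space of formal dimension \(m>0\).
Put \(q=\dim\pi_{\rm odd}(M)\otimes\Q\) and \(r=1+\lfloor\frac12\dim\pi_*(M)\otimes\Q\rfloor\).
\begin{enumerate}
\item The space \(M\) is \(r\)-BV-exact, and \(r\le\cat M+1\). In particular, \(M\) is \((\lfloor m/2\rfloor+1)\)-BV-exact.
\item The Eilenberg--Moore spectral sequence of \cite{KNWY} converging to \(H^*_{S^1}(LM)\) collapses at the \(E_{r+1}\)-term.
\item For every \(n\) we have \(\dim\widetilde H^n_{S^1}(LM)\le\sum_{j=0}^{r-1}\dim H^{n-2j}(LM)\).
In particular, \(\dim H^n_{S^1}(LM)=O(n^{q-1})\).
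\end{enumerate}
\end{corollary}

The same method answers Problem P1, even among elliptic manifolds.

\begin{theorem}\label{thm:example}
There is a \(1\)-connected, rationally elliptic, closed smooth manifold of dimension \(46\) which is BV-exact and does not have positive weights.
\end{theorem}

By \cite[Theorem A]{BMSS}, this manifold is not \(p\)-universal.

Finally we return to the proof of Theorem~\ref{thm:wak}.
Let \(m\) be the dimension of \(M\) and \(c\colon M\to S^{k-1}M\) the inclusion of the constant maps.
An element
\[
\gamma\in\Ext^m_{C^*(S^{k-1}M)}\bigl(C^*(M),C^*(S^{k-1}M)\bigr)
\]
gives a brane coproduct, and a number \(\lambda_\gamma\) defined by \(c^*H(\gamma)(1)=\lambda_\gamma\omega\).
Wakatsuki deduces Theorem~\ref{thm:wak} from the existence of \(\gamma\) with \(\lambda_\gamma=\chi(M)\).
He conjectures that such a \(\gamma\) exists for every \(k\) and every \(k\)-connected Poincar\'e duality space \cite[Section 1]{Wak19}.
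This is trivial if \(\chi(M)=0\).
We show that, apart from trivial cases, his assumptions are also necessary.

\begin{theorem}\label{thm:shriek}
Let \(M\) be a \(k\)-connected Poincar\'e duality space over \(\Q\) of dimension \(m>0\), with \(\chi(M)\ne0\).
There is an element \(\gamma\) with \(\lambda_\gamma=\chi(M)\) if and only if \(k=1\), or \(k\) is odd and \(M\) is rationally elliptic.
\end{theorem}

\begin{remark}
We do not settle Problem P3 for all finite complexes.
Our argument uses that the ideal generated by finitely many elements of odd degree is nilpotent, and it does not apply to a general rationally hyperbolic manifold.
The exponent in Theorem~\ref{thm:main} cannot be replaced by \(1\), by \cite[Appendix A]{KNWY}, but we do not claim that it is optimal.
Theorem~\ref{thm:shriek} is about the existence of \(\gamma\) only; it does not say that the conclusion of Theorem~\ref{thm:wak} fails in the other cases.
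\end{remark}

The proof of Theorem~\ref{thm:main} starts from the Cartan homotopy formula for an Euler derivation, a classical device which underlies the results of \cite{Goo,Vig,KNWY} quoted above.
There the derivation commutes with the differential.
We use one which does not, namely the Euler derivation of Halperin's associated pure algebra \cite{Hal}.
The new point is that the resulting error term is nilpotent on the cochain level, with a bound independent of the degree.

Throughout this article, coefficients are rational.
We write \(A_{PL}(X)\) for the polynomial forms on \(X\), and refer to \cite{FHT01} for Sullivan algebras.
A \(1\)-connected space is rationally elliptic if its rational homotopy and cohomology are both finite dimensional.

This article is organized as follows.
Section~\ref{sec:model} gives a model for the Borel construction of a sphere space.
In Section~\ref{sec:homotopy} we construct a null-homotopy of \(e^r\) under an algebraic assumption.
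Section~\ref{sec:vanishing} verifies this assumption and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:elliptic}.
Theorems~\ref{thm:example} and~\ref{thm:shriek} are proved in Sections~\ref{sec:example} and~\ref{sec:shriek}.

\section{Models of equivariant sphere spaces}\label{sec:model}
In Sections~\ref{sec:model}--\ref{sec:example}, the integer \(k\) is odd.
Let \((\wedge V,d)\) be a Sullivan model of \(M\), not necessarily minimal, with \(V\) of finite type and \(V^{\le k}=0\).
Let \(sV\) be a copy of \(V\) with \(|sv|=|v|-k\), and put
\[
\LL=\wedge V\otimes\wedge sV .
\]
We extend \(s\) to a derivation of \(\LL\) by \(s(sv)=0\), and extend \(d\) by \(d(sv)=-s(dv)\).
The odd derivations \(d\) and \(s\) satisfy \(d^2=s^2=ds+sd=0\).

We recall the standard model of the sphere space (\cite{Hae}; see also \cite[Section 5]{Wak18}).
Let \(t\) be a generator of degree \(k\), and represent the evaluation \(S^k\times S^kM\to M\) by a morphism
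\[
\wedge V\to\wedge(t)\otimes A_{PL}(S^kM),\qquad a\mapsto\psi_0(a)-t\psi_1(a).
\]
Then \(v\mapsto\psi_0(v)\), \(sv\mapsto\psi_1(v)\) defines a quasi-isomorphism \((\LL,d)\to A_{PL}(S^kM)\).

For the circle acting on \(LM\), the next proposition is due to Vigu\'e-Poirrier and Burghelea \cite{VB}.
We write \(\LL^+\) for the augmentation ideal of \(\LL\).

\begin{proposition}\label{prop:model}
The algebra \(H^*(BG)\otimes\LL\) with the differential \(D=d+es\) is a model of \(EG\times_GS^kM\) over \(H^*(BG)\).
In particular, as \(H^*(BG)\)-modules,
\[
\widetilde H^*_G(S^kM)\cong H\bigl(H^*(BG)\otimes\LL^+,D\bigr).
\]
\end{proposition}

\begin{proof}
Put \(X=EG\times_GS^kM\).
Since \(H^*(BG)\) is a polynomial algebra, we can fix a quasi-isomorphism \(H^*(BG)\to A_{PL}(BG)\), and so regard \(e\) as a cocycle on \(X\).
The space \(EG\times_G(S^k\times S^kM)\) is an \(S^k\)-bundle over \(X\) with Euler class \(e\).
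Hence it has the model \(\wedge(t)\otimes A_{PL}(X)\) with \(dt=e\).

The evaluation is \(G\)-invariant, so it gives a map from this bundle to \(M\).
Represent that map by a morphism \(\varphi\colon\wedge V\to\wedge(t)\otimes A_{PL}(X)\), and write \(\varphi(a)=\varphi_0(a)-t\varphi_1(a)\).
Then \(\varphi_0\) is a map of graded algebras and \(\varphi_1\) is a derivation along \(\varphi_0\).
The equation \(d\varphi=\varphi d\) means
\[
d\varphi_0=\varphi_0d+e\varphi_1,\qquad d\varphi_1=-\varphi_1d .
\]
Therefore \(v\mapsto\varphi_0(v)\), \(sv\mapsto\varphi_1(v)\) defines a morphism
\[
(H^*(BG)\otimes\LL,D)\to A_{PL}(X)
\]
over \(H^*(BG)\).
On the fibre \(S^kM\) it induces the quasi-isomorphism recalled above.
Since \(BG\) is \(1\)-connected, comparison of Serre spectral sequences shows that it is a quasi-isomorphism.
The last assertion follows from the decomposition of complexes
\(H^*(BG)\otimes\LL=H^*(BG)\oplus(H^*(BG)\otimes\LL^+)\).
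\end{proof}

\section{Construction of a null-homotopy}\label{sec:homotopy}
Fix a homogeneous basis of \(V\), and assign a rational number \(w(v)\), called its \emph{weight}, to each basis element \(v\).
We assume no compatibility with \(d\).
Define an even derivation \(W\) and an odd derivation \(\iota\) of \(\LL\) by
\[
W(v)=w(v)v,\quad W(sv)=w(v)sv,\qquad \iota(v)=0,\quad\iota(sv)=w(v)v .
\]
Every monomial is an eigenvector of \(W\), and we call the eigenvalue its weight.
The \emph{defect} of a basis element \(v\) is
\[
\varepsilon(v)=w(v)\,dv-W(dv)\in\wedge V .
\]
It vanishes if and only if \(dv\) is homogeneous of weight \(w(v)\).

\begin{definition}\label{def:weights}
A \(1\)-connected space \emph{has positive weights} if its minimal model has a homogeneous basis of generators, with positive integer weights, all of whose defects vanish.
\end{definition}

\begin{lemma}\label{lem:cartan}
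We have \(s\iota+\iota s=W\).
The even derivation \(\Gamma=d\iota+\iota d\) is given on generators by
\[
\Gamma(v)=0,\qquad\Gamma(sv)=\varepsilon(v).
\]
\end{lemma}

\begin{proof}
Both sides of the first equation are derivations, and they agree on \(v\) and on \(sv\).
Since \(\iota\) vanishes on \(\wedge V\), we have \(\Gamma(v)=0\) and \(\iota s(dv)=W(dv)\).
Hence \(\Gamma(sv)=w(v)\,dv-\iota s(dv)=\varepsilon(v)\).
\end{proof}

In the next proposition, \(e\) is a polynomial variable of degree \(k+1\).

\begin{proposition}\label{prop:null}
Let \(C\subset\LL\) be a graded subspace stable under \(d\), \(s\) and \(\iota\).
Assume that \(W\) is bijective on \(C\), and that \(N=W^{-1}\Gamma\) satisfies \(N^r=0\) on \(C\).
Then multiplication by \(e^r\) on the complex \((\Q[e]\otimes C,\ D=d+es)\) is null-homotopic, by a \(\Q[e]\)-linear homotopy.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cartan}, the operator \(T=D\iota+\iota D\) is
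\[
T=\Gamma+eW=W(N+e).
\]
It commutes with \(D\), since \(D^2=0\).
Put
\[
U=\sum_{j=0}^{r-1}(-1)^je^{r-1-j}N^jW^{-1}.
\]
Since \(N^r=0\), we have \(UT=TU=e^r\).

Neither \(N\) nor \(W\) need commute with \(D\), but \(U\) does.
Indeed,
\[
e^r(DU-UD)=UT\,DU-UD\,TU=U(TD-DT)U=0,
\]
and multiplication by \(e\) is injective on \(\Q[e]\otimes C\).
Hence
\[
D(U\iota)+(U\iota)D=U(D\iota+\iota D)=UT=e^r .\qedhere
\]
\end{proof}

The homotopy can be extended along \(\Q[e]\to H^*(BG)\).
Together with Proposition~\ref{prop:model}, this gives the following.

\begin{corollary}\label{cor:criterion}
Assume that all weights are positive and that \((W^{-1}\Gamma)^r=0\) on \(\LL^+\).
Then \(e^r\cdot\widetilde H^*_G(S^kM)=0\).
\end{corollary}

If all defects vanish, then \(\Gamma=0\) and we may take \(r=1\).
For \(k=1\) this is the theorem of \cite{KNWY} on spaces with positive weights.

\section{Vanishing of powers of the Euler class}\label{sec:vanishing}
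In this section we choose weights for which \(N=W^{-1}\Gamma\) is nilpotent.
Note that \(W^{-1}\) multiplies each monomial by a scalar, while \(\Gamma\) sends a monomial to the sum of the terms obtained by replacing one factor \(sv\) with \(\varepsilon(v)\).

\subsection{Proof of Theorem~\ref{thm:main} \ref{it:odd}}
Let \((\wedge V,d)\) be the minimal model of \(M\), so that \(\dim V^{\rm odd}=q\) and \(\dim V^{\rm even}=p\).
Take any homogeneous basis and define
\[
w(v)=\begin{cases}|v|,&\text{if \(|v|\) is even,}\\ |v|+1,&\text{if \(|v|\) is odd.}\end{cases}
\]
Let \(J\subset\wedge V\) be the ideal generated by \(V^{\rm odd}\).

\begin{lemma}\label{lem:defect}
We have \(\varepsilon(v)\in J\) if \(|v|\) is even, and \(\varepsilon(v)\in J^2\) if \(|v|\) is odd.
\end{lemma}

\begin{proof}
A monomial in \(dv\) with exactly \(j\) factors of odd degree has weight \(|v|+1+j\), and \(j\equiv|v|+1\) modulo \(2\).
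If \(|v|\) is even, then \(j\) is odd, so every such monomial lies in \(J\).
If \(|v|\) is odd, then \(j\) is even.
The monomials with \(j=0\) then have weight \(w(v)\) and do not contribute to \(\varepsilon(v)\), and the others lie in \(J^2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} \ref{it:odd}]
For a non-zero monomial in \(\LL\), let \(\nu\) be the number of its factors from \(V^{\rm odd}\), and \(\mu\) the number of its factors from \(s(V^{\rm even})\).
Since \(k\) is odd, both kinds of factors have odd degree and cannot be repeated.
Hence
\[
0\le\nu\le q,\qquad 0\le\mu\le p .
\]

By Lemma~\ref{lem:defect}, replacing a factor \(sv\) with a monomial of \(\varepsilon(v)\) has the following effect.
\begin{itemize}
\item If \(|v|\) is odd, then \(\nu\) increases by at least \(2\) and \(\mu\) is unchanged.
\item If \(|v|\) is even, then \(\nu\) increases by at least \(1\) and \(\mu\) decreases by \(1\).
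\end{itemize}
So every application of \(N\) increases \(\nu\) by at least \(1\), and \(\nu-\mu\) by at least \(2\).
The first fact gives \(N^r=0\) for \(r>q\).
Since \(-p\le\nu-\mu\le q\), the second gives \(N^r=0\) for \(2r>p+q\).
Now apply Corollary~\ref{cor:criterion}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} \ref{it:fib}}
\begin{proof}
Let \(\wedge V_Y\) and \(\wedge V_F\) be the minimal models of \(Y\) and \(F\).
Then \(M\) has a Sullivan model \((\wedge V_Y\otimes\wedge V_F,d)\) which contains the former and whose quotient by the ideal \(J=(V_Y)\) is the latter \cite[Section 15]{FHT01}.
On \(V_F\) take a basis and weights as in Definition~\ref{def:weights}.
On \(V_Y\) take any homogeneous basis, with all weights equal to \(1\).

If \(v\in V_Y\), then \(dv\in J\), and hence \(\varepsilon(v)\in J\).
If \(v\in V_F\), then \(dv\) is homogeneous of weight \(w(v)\) modulo \(J\), and again \(\varepsilon(v)\in J\).
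Thus \(N\) increases the number of factors from \(V_Y\) by at least \(1\).
This number is at most \(q\), since \(V_Y\) is concentrated in odd degrees.
Hence \(N^{q+1}=0\), and Corollary~\ref{cor:criterion} applies.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:elliptic}}
\begin{proof}
For an elliptic space we have \(p\le q\le\cat M_\Q\) by \cite[Section 32]{FHT01}.
Moreover \(\cat M_\Q\le\cat M\), and \(\cat M_\Q\le m/2\) since \(M\) is \(1\)-connected.
So Theorem~\ref{thm:main} \ref{it:odd} with \(k=1\) gives (1).
The collapse at the \(E_{r+1}\)-term is equivalent to \(r\)-BV-exactness by \cite{KNWY}, which gives (2).

Write \(\widetilde H=\widetilde H^*_{S^1}(LM)\).
The exact sequence of complexes
\[
0\to\Q[u]\otimes\LL^+\xrightarrow{\ u\ }\Q[u]\otimes\LL^+\to\LL^+\to0
\]
shows that \(\widetilde H/u\widetilde H\) injects into \(H^*(LM)\).
Each \(u^j\widetilde H/u^{j+1}\widetilde H\) is a quotient of \(\widetilde H/u\widetilde H\), with degrees raised by \(2j\), and \(u^r\widetilde H=0\).
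This proves the inequality in (3).
Finally, \(H^*(\Omega M)=\wedge sV\) is the tensor product of a polynomial algebra on \(q\geq1\) generators and a finite dimensional algebra.
Hence \(\dim H^n(LM)=O(n^{q-1})\) by the Serre spectral sequence of \(\Omega M\to LM\to M\), and the last assertion follows.
\end{proof}

\section{A BV-exact manifold without positive weights}\label{sec:example}
In this section \(k=1\), and we prove Theorem~\ref{thm:example}.
The idea is to use different weights on two complementary summands of \(\LL^+\).

Define
\[
B=\wedge(a,x_1,x_2,y),\qquad |a|=2,\quad|x_1|=|x_2|=3,\quad|y|=5,
\]
with \(da=dx_1=dx_2=0\) and \(dy=a^3-x_1x_2\).
For \(i\in\{1,2\}\) write \(i'=3-i\).
Let \((\wedge V,d)\) be obtained from \(B\) by adjoining six generators \(z_{i,j}\), for \(i=1,2\) and \(j=0,1,2\), with \(|z_{i,j}|=2i+2j+1\) and
\begin{equation}\label{eq:example}
dz_{i,0}=0,\qquad dz_{i,1}=x_iz_{i,0},\qquad dz_{i,2}=x_iz_{i,1}+ax_{i'}z_{i,0}.
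\end{equation}
We have \(d^2=0\) since \(x_i^2=0\), and \((\wedge V,d)\) is a minimal Sullivan algebra.

The only even generator is \(a\), and the pure part of \(dy\) is \(a^3\).
Hence \((\wedge V,d)\) is elliptic, and its cohomology satisfies Poincar\'e duality in dimension
\[
(3+3+5)+(3+5+7)+(5+7+9)-(2-1)=46
\]
(see \cite{Hal} or \cite[Sections 32 and 38]{FHT01}).
A \(1\)-connected rational Poincar\'e duality space whose dimension is at least \(5\) and not divisible by \(4\) has the rational homotopy type of a \(1\)-connected closed smooth manifold \cite[Theorem 13.2]{Sul}.
Let \(M\) be such a manifold with minimal model \((\wedge V,d)\).

\begin{proposition}\label{prop:exact}
The manifold \(M\) is BV-exact.
\end{proposition}

\begin{proof}
Write \(\LL^+=C_0\oplus C_1\).
Here \(C_0\) is spanned by the non-constant monomials in \(a,x_1,x_2,y\) and their suspensions, and \(C_1\) by the monomials containing at least one \(z_{i,j}\) or \(sz_{i,j}\).
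Both summands are stable under \(d\) and \(s\), and under \(\iota\) for every choice of weights.

For \(C_0\), give \(a,x_1,x_2,y\) the weights \(2,3,3,6\), and the \(z_{i,j}\) any weights.
The defects of \(a,x_1,x_2,y\) vanish, so \(\Gamma=0\) on \(C_0\), and \(W\) is bijective on \(C_0\).

For \(C_1\), give \(a,x_1,x_2,y\) the weight \(0\), and each \(z_{i,j}\) the weight \(1\).
All defects vanish, because \eqref{eq:example} is linear in the \(z_{i,j}\).
So \(\Gamma=0\), and \(W\) is bijective on \(C_1\).

By Proposition~\ref{prop:null} with \(r=1\), multiplication by \(u\) is null-homotopic on both summands of \(\Q[u]\otimes\LL^+\).
Now Proposition~\ref{prop:model} gives \(u\cdot\widetilde H^*_{S^1}(LM)=0\).
\end{proof}

\begin{proposition}\label{prop:noweights}
Every derivation \(\theta\) of \(\wedge V\) of degree \(0\) which commutes with \(d\) satisfies \(\theta(a)=0\).
\end{proposition}

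\begin{proof}
Since \((\wedge V)^2=\Q a\), we have \(\theta(a)=\lambda a\) for some \(\lambda\in\Q\).
Give \(\wedge V\) the bigrading which counts the factors \(z_{1,j}\) and the factors \(z_{2,j}\).
It is preserved by \(d\).
The component of \(\theta\) which preserves the bigrading is again a derivation commuting with \(d\), and it has the same value on \(a\).
So we may assume that \(\theta\) preserves the bigrading.
Then, for degree reasons,
\begin{align*}
\theta(x_i)&=c_ix_i+b_ix_{i'},&
\theta(z_{i,0})&=\alpha_{i,0}z_{i,0},\\
\theta(y)&\in\kappa y+\Q ax_1+\Q ax_2,&
\theta(z_{i,1})&\in\alpha_{i,1}z_{i,1}+\Q az_{i,0},\\
&&\theta(z_{i,2})&\in\alpha_{i,2}z_{i,2}+\Q az_{i,1}+\Q a^2z_{i,0}
\end{align*}
for some rational numbers \(b_i,c_i,\kappa,\alpha_{i,j}\).

The equation \(\theta dy=d\theta y\) reads
\(3\lambda a^3-(c_1+c_2)x_1x_2=\kappa(a^3-x_1x_2)\).
Hence
\begin{equation}\label{eq:three}
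c_1+c_2=3\lambda .
\end{equation}
The equation \(\theta dz_{i,1}=d\theta z_{i,1}\) gives \(b_i=0\) and \(\alpha_{i,1}=c_i+\alpha_{i,0}\).
Comparing the coefficients of \(x_iz_{i,1}\) and of \(ax_{i'}z_{i,0}\) in \(\theta dz_{i,2}=d\theta z_{i,2}\), we obtain
\[
\alpha_{i,2}=c_i+\alpha_{i,1},\qquad\alpha_{i,2}=\lambda+c_{i'}+\alpha_{i,0}.
\]
Therefore \(2c_i=\lambda+c_{i'}\) for \(i=1,2\).
The sum of these two equations is \(c_1+c_2=2\lambda\).
Together with \eqref{eq:three}, this gives \(\lambda=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
If \(M\) had positive weights, the derivation \(W\) of its minimal model would commute with \(d\) and act on \((\wedge V)^2=\Q a\) by a positive number.
This contradicts Proposition~\ref{prop:noweights}.
By Proposition~\ref{prop:exact}, \(M\) is BV-exact.
\end{proof}

\section{Existence of shriek maps}\label{sec:shriek}
In this section we prove Theorem~\ref{thm:shriek}.
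Let \(k\geq2\) be an integer of either parity, and \(M\) a \(k\)-connected Poincar\'e duality space over \(\Q\) of dimension \(m>0\), with minimal model \((\wedge V,d)\).
We abbreviate
\[
E^l=\Ext^l_{C^*(S^{k-1}M)}\bigl(C^*(M),C^*(S^{k-1}M)\bigr).
\]
Let \(s^jV\) be the copy of \(V\) with degrees lowered by \(j\), and let \(s^j\) also denote the derivation extending \(v\mapsto s^jv\).
Put \(Z=s^{k-1}V\).
We use the models
\begin{align*}
\cS&=\wedge V\otimes\wedge Z,& d(s^{k-1}v)&=(-1)^{k-1}s^{k-1}(dv),\\
\cD&=\cS\otimes\wedge s^kV,& d(s^kv)&=s^{k-1}v+(-1)^ks^k(dv).
\end{align*}
By \cite[Proposition 5.1]{Wak18}, \(\cD\) is a semifree resolution of \(\wedge V\) over \(\cS\), and
\(E^*\cong H(\Hom_\cS(\cD,\cS))\).

\subsection{Reduction to the fibre}
Regard \(\wedge Z\) as a dga with zero differential.

\begin{lemma}\label{lem:fibre}
If \(E^l\ne0\), then \(\Ext_{\wedge Z}(\Q,\wedge Z)\) is non-zero in total degree \(l-i\) for some \(i\) with \(0\le i\le m\).
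\end{lemma}

\begin{proof}
Choose a quasi-isomorphism \(\wedge V\to A\) onto a finite dimensional commutative dga with \(A^{>m}=0\).
Then \(\cS\to A\otimes_{\wedge V}\cS=A\otimes\wedge Z\) is a quasi-isomorphism.
Since \(\cD\) is semifree, we have
\[
E^*\cong H\bigl(\Hom_\cS(\cD,A\otimes\wedge Z)\bigr).
\]
The dg submodules \(A^{\geq i}\otimes\wedge Z\) form a finite filtration of \(A\otimes\wedge Z\).
By minimality, its quotients \(A^i\otimes\wedge Z\) have zero differential, and \(V\) acts on them by zero.
Again by minimality, \(\Q\otimes_{\wedge V}\cD=\wedge Z\otimes\wedge s^kV\) has the differential \(d(s^kv)=s^{k-1}v\).
So it is the Koszul resolution of \(\Q\) over \(\wedge Z\), and
\[
H\bigl(\Hom_\cS(\cD,A^i\otimes\wedge Z)\bigr)\cong A^i\otimes\Ext_{\wedge Z}(\Q,\wedge Z).
\]
The functor \(\Hom_\cS(\cD,-)\) is exact, so the lemma follows from the long exact sequences of the filtration.
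\end{proof}

\subsection{Proof of Theorem~\ref{thm:shriek}}
\begin{proposition}\label{prop:ext}
\begin{enumerate}
\item If \(M\) is not rationally elliptic, then \(E^l=0\) for every \(l\).
\item If \(M\) is rationally elliptic, \(\chi(M)\neq0\) and \(k\) is even, then \(E^m=0\).
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here \(Z\) is infinite dimensional, so \(\wedge Z\) is an infinite tensor product of non-trivial connected graded algebras.
Such an algebra \(R\) has infinite depth, that is, \(\Ext^j_R(\Q,R)=0\) in every homological degree \(j\) (\cite[Proposition 1.7]{FHT88}; see also \cite[Lemma 4.3]{JM}).
The differential Ext in Lemma~\ref{lem:fibre} is the product of these groups, so it vanishes.
Hence \(E^*=0\).

(2) Since \(\chi(M)\neq0\), we have \(\dim V^{\rm even}=\dim V^{\rm odd}\).
Call this number \(p\); it is positive because \(m>0\).
Let \(x_1,\dots,x_p\) and \(y_1,\dots,y_p\) be bases of \(V^{\rm even}\) and \(V^{\rm odd}\).
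By \cite[Section 32]{FHT01},
\[
m=\sum_j|y_j|-\sum_i(|x_i|-1),\qquad m\geq\sum_i|x_i|.
\]
Since \(M\) is \(2\)-connected, we have \(|x_i|\geq4\), and so \(m\geq4p\).

As \(k\) is even, the generators \(s^{k-1}x_i\) of \(\wedge Z\) are odd and the generators \(s^{k-1}y_j\) are even.
For a single generator \(z\), the space \(\Ext_{\wedge z}(\Q,\wedge z)\) is one dimensional, of total degree \(|z|\) if \(z\) is odd and \(1-|z|\) if \(z\) is even.
Hence \(\Ext_{\wedge Z}(\Q,\wedge Z)\) is concentrated in total degree
\[
\sum_i(|x_i|-k+1)-\sum_j(|y_j|-k)=2p-m .
\]
By Lemma~\ref{lem:fibre}, \(E^l=0\) for \(l>2p\).
Since \(m>2p\), this includes \(l=m\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shriek}]
If \(k=1\), or \(k\) is odd and \(M\) is rationally elliptic, the element \(\gamma\) is constructed in \cite[Sections 6 and 7]{Wak19}.
In every other case \(k\geq2\), and \(E^m=0\) by Proposition~\ref{prop:ext}.
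Then the only element is \(\gamma=0\), and \(\lambda_\gamma=0\neq\chi(M)\).
\end{proof}

\begin{remark}
For \(k\geq2\) and \(2n>k\), the sphere \(S^{2n}\) with \(k\) even, and the hyperbolic manifold \((S^{2n}\times S^{2n})\#(S^{2n}\times S^{2n})\) with any \(k\), are counterexamples to the conjecture.
Proposition~\ref{prop:ext} (1) says more: for \(k\geq2\) and a rationally hyperbolic \(M\), the brane coproduct attached to \(\gamma\in E^l\) is zero for every \(l\) and every \(\gamma\).
\end{remark}

\begin{thebibliography}{BMSS98}
\bibitem[BMSS98]{BMSS}
R. Body, M. Mimura, H. Shiga and D. Sullivan.
\(p\)-universal spaces and rational homotopy types.
\emph{Comment. Math. Helv.} 73 (1998), 427--442.

\bibitem[CS99]{CS}
M. Chas and D. Sullivan.
String topology. arXiv:math/9911159.

\bibitem[FHT88]{FHT88}
Y. F\'elix, S. Halperin and J.-C. Thomas.
Gorenstein spaces.
\emph{Adv. in Math.} 71 (1988), 92--112.

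\bibitem[FHT01]{FHT01}
Y. F\'elix, S. Halperin and J.-C. Thomas.
\emph{Rational homotopy theory}.
Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[Goo85]{Goo}
T. G. Goodwillie.
Cyclic homology, derivations, and the free loopspace.
\emph{Topology} 24 (1985), 187--215.

\bibitem[Hae82]{Hae}
A. Haefliger.
Rational homotopy of the space of sections of a nilpotent bundle.
\emph{Trans. Amer. Math. Soc.} 273 (1982), 609--620.

\bibitem[Hal77]{Hal}
S. Halperin.
Finiteness in the minimal models of Sullivan.
\emph{Trans. Amer. Math. Soc.} 230 (1977), 173--199.

\bibitem[JM14]{JM}
J. D. S. Jones and J. McCleary.
String homology, and closed geodesics on manifolds which are elliptic spaces. arXiv:1409.8643.

\bibitem[KNWY21]{KNWY}
K. Kuribayashi, T. Naito, S. Wakatsuki and T. Yamaguchi.
A reduction of the string bracket to the loop product. arXiv:2109.10536.

\bibitem[Men13]{Men}
L. Menichi.
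String topology, Euler class and TNCZ free loop fibrations. arXiv:1308.6684.

\bibitem[Sul77]{Sul}
D. Sullivan.
Infinitesimal computations in topology.
\emph{Publ. Math. IH\'ES} 47 (1977), 269--331.

\bibitem[Vig94]{Vig}
M. Vigu\'e-Poirrier.
Homologie cyclique des espaces formels.
\emph{J. Pure Appl. Algebra} 91 (1994), 347--354.

\bibitem[VB85]{VB}
M. Vigu\'e-Poirrier and D. Burghelea.
A model for cyclic homology and algebraic \(K\)-theory of \(1\)-connected topological spaces.
\emph{J. Differential Geom.} 22 (1985), 243--253.

\bibitem[Wak18]{Wak18}
S. Wakatsuki.
Coproducts in brane topology. arXiv:1802.04973.

\bibitem[Wak19]{Wak19}
S. Wakatsuki.
New construction of the brane coproduct and vanishing of cup products on sphere spaces. arXiv:1905.00644.
\end{thebibliography}

\end{document}
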